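\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\amin}{\alpha_{\min}}

\title[The Lyapunov spectrum by counting cylinders]{The Lyapunov spectrum of Markov--R\'enyi maps by counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iommi's formula for the Lyapunov spectrum of interval maps with countably many full branches and, possibly, a parabolic fixed point. We count the cylinders whose expansion stays below a given rate, and raise the expansion to that rate with one extra digit. A single construction then covers the interior of the spectrum, its endpoint, the exponent zero and the irregular set. The dimension of the irregular set is the first zero of the pressure. It equals the dimension of the repeller, as stated by Iommi, if there is no parabolic point or if the derivative has bounded variation near it. An example shows that this last equality is false in general.
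\end{abstract}

\maketitle

\section{Introduction}

An expanding map pulls nearby orbits apart, but not all of them at the same speed. Multifractal analysis sorts the points according to this speed and asks how large each class is.

Let $T$ be a piecewise differentiable interval map with repeller $\Lambda$. The speed in question is the \emph{Lyapunov exponent}
\[ \lambda(x)=\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|. \]
Write $J(\alpha)=\{x\in\Lambda:\lambda(x)=\alpha\}$, and let $J'$ be the \emph{irregular set}, formed by the points of $\Lambda$ at which there is no limit. The \emph{Lyapunov spectrum} is the Hausdorff dimension $L(\alpha)=\dim_H J(\alpha)$. Its domain consists of the real numbers $\alpha$ with $J(\alpha)\neq\emptyset$.

Weiss \cite{we} described $L$ for conformal expanding maps. Parabolic maps with finitely many branches were treated by Pollicott and Weiss \cite{pw}, Nakaishi \cite{na}, and Gelfert and Rams \cite{gr}, and the Gauss map in \cite{pw,ks,flww}. Iommi \cite{io} allowed a parabolic point and infinitely many branches at once, as happens for backward continued fractions. His main theorem \cite[Theorem 4.1]{io} states that, for a \emph{Markov--R\'enyi map}, the domain of $L$ is an unbounded interval, that
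\begin{equation}\label{formula}
L(\alpha)=\frac1\alpha\inf_{t\in\mathbb R}\big(P(-t\log|T'|)+t\alpha\big),
\end{equation}
where $P$ is the pressure, and that $\dim_H J'=\dim_H\Lambda$.

The proof in \cite{io} constructs equilibrium measures and uses the theory of countable Markov shifts. It applies the theorem of Gelfert and Rams to subsystems with finitely many branches, and passes to the limit with Wijsman's theorem on Legendre transforms. The theorem of Gelfert and Rams rests in turn on conformal measures, on the hyperbolic theory, and on measures glued from infinitely many Gibbs states. Ar\'evalo \cite{ar} extended \eqref{formula} to more maps along the same route. Jaerisch and Takahasi \cite{jt} obtained much more general conditional variational formulas, using thermodynamic formalism for induced systems and a Moran construction based on invariant measures. See also \cite{jjop,ari} for Birkhoff spectra of parabolic maps.

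The purpose of this note is to prove \eqref{formula} without these tools. The point is that having infinitely many branches makes the problem easier. A word that expands too little can be corrected by \emph{one} extra letter, since there are letters of every order of expansion. It therefore suffices to count the words of length $n$ that expand by less than $e^{n\alpha}$. This one-sided count is supermultiplicative, so its growth rate is concave in $\alpha$, and a supporting line identifies the rate with the infimum in \eqref{formula}. The corrected words all expand by the same amount, up to a bounded factor. Concatenating one of each length gives a homogeneous Cantor set of the required dimension. The parabolic point plays no role in the argument.

One assertion of \cite[Theorem 4.1]{io} is not proved here as printed, because it is false in that generality. We show that $\dim_HJ'$ is always the first zero $d$ of the pressure. So $\dim_HJ'=\dim_H\Lambda$ is equivalent to Bowen's formula $\dim_H\Lambda=d$, which \cite{io} takes as known. We prove this formula when there is no parabolic point, and when $T'$ has bounded variation near that point. This covers every Markov--R\'enyi map given as an example in \cite{io}. We also construct a Markov--R\'enyi map for which it fails. The results of \cite{io} on analyticity, equilibrium measures and inflection points are neither used nor reproved.

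Several ideas are borrowed. Obtaining a Legendre transform from superadditivity and concavity is Lanford's approach to large deviations \cite{la}; see also Cerf and Petit \cite{cp}. Counting words and concatenating them into Moran sets is the method of Fan, Feng and Wu \cite{ffw} and of Feng, Lau and Wu \cite{flw} for finite alphabets. Irregular points are produced by alternating two behaviours, as in Barreira and Schmeling \cite{bs}. Sparse large digits are a familiar device for continued fractions, see for instance \cite{ww}. What we add is the use of such digits to reduce all the lower bounds to one count and one lemma.

Section \ref{systems} introduces the maps. Section \ref{thermo} relates the pressure to the count of words, and Section \ref{spectrum} states the results on dimension. The proofs follow. That of \eqref{formula} takes up Section \ref{proof-thermo} and the first two parts of Section \ref{proof-main}. Section \ref{proof-bowen} concerns only Bowen's formula.

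\section{The dynamical systems}\label{systems}

Let $I_1,I_2,\dots\subset[0,1]$ be closed intervals with disjoint interiors, and let $I$ be their union. Following \cite{io}, we call $T:I\to[0,1]$ a \emph{Markov--R\'enyi map}, or \emph{MR-map}, if there are $p\in I$, $m\in\mathbb N$, $\gamma>1$, $C\ge1$ and a sequence $\rho_n\downarrow0$ such that
\begin{enumerate}
\item each branch $T|I_i$ is of class $C^{1+\epsilon}$;
\item $|(T^m)'|>1$, except possibly at $p$;
\item $T(p)=p$ and $|T'(p)|\ge1$;
\item each branch maps $I_i$ onto $[0,1]$;
\item $C^{-1}i^\gamma\le|T'|\le Ci^\gamma$ on $I_i$;
\item $\log|(T^n)'|$ oscillates by at most $n\rho_n$ on each cylinder of length $n+1$.
\end{enumerate}
The last condition is \emph{tempered distortion}. As usual, the conditions refer to the closed branches and their compositions, and at a common endpoint $T$ follows one of the two branches. The repeller is $\Lambda=\bigcap_{n\ge0}T^{-n}I$.

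\subsection{Examples}
The Gauss map $x\mapsto1/x \bmod 1$ is an MR-map without parabolic points. The R\'enyi map $x\mapsto1/(1-x)\bmod1$, which generates the backward continued fraction, is parabolic at $p=0$. So are the infinite Manneville--Pomeau maps of \cite{io}, which equal $x+x^{1+\beta}$ near $0$ and are affine on every $I_i$ with $i\ge2$.

\subsection{Cylinders and their cost}
Let $g_i:[0,1]\to I_i$ be the inverse branches. For a word $w=w_1\dots w_n\in\mathbb N^n$, of length $|w|=n\geq1$, put $g_w=g_{w_1}\circ\dots\circ g_{w_n}$. The \emph{cylinder} of $w$ is $I_w=g_w([0,1])$. Distinct words of the same length have cylinders with disjoint interiors. We write $x|n$ for the first $n$ letters of the itinerary of $x\in\Lambda$.

The cylinders along an infinite sequence shrink to a point. Otherwise they would intersect in an interval whose images under $T^m,T^{2m},\dots$ have strictly increasing lengths, by (2). These images would correspond to distinct sequences, hence have disjoint interiors, and this is impossible in $[0,1]$. Thus every sequence codes a point, and each point has at most two codes. Apart from the countably many endpoints of cylinders, $T|\Lambda$ is the full shift on $\mathbb N^{\mathbb N}$.

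Define the \emph{cost} and the \emph{distortion} of a word $w$ of length $n$ by
\[ \ell(w)=\max_{I_w}\log|(T^n)'|,\qquad \Delta(w)=\ell(w)-\min_{I_w}\log|(T^n)'|. \]
The chain rule, with (4) and (5), gives
\begin{equation}\label{cost}
\ell(vw)\le\ell(v)+\ell(w),\qquad |\ell(iw)-\ell(w)-\gamma\log i|\le\log C
\end{equation}
for all words $v,w$ and every letter $i$. The mean value theorem gives
\begin{equation}\label{length}
e^{-\ell(w)}\le|I_w|\le e^{-\ell(w)+\Delta(w)}.
\end{equation}
In particular $\ell(w)>0$. By (5) and (6), $\Delta(w)=o(|w|)$ uniformly in $w$. Hence
\begin{equation}\label{three}
\log|(T^n)'(x)|=\ell(x|n)+o(n)=-\log|I_{x|n}|+o(n),
\end{equation}
uniformly in $x\in\Lambda$.

\section{Thermodynamic formalism}\label{thermo}

For a $T$-invariant probability measure $\mu$, let $h(\mu)$ be its entropy and let $\chi(\mu)=\int\log|T'|\,d\mu\in[0,\infty]$. We use the same definition of pressure as \cite{io}.

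\begin{defi}
The \emph{pressure} $P(t)=P(-t\log|T'|)$ is the supremum of $h(\mu)-t\chi(\mu)$ over the invariant probability measures with $t\chi(\mu)<\infty$, where $0\cdot\infty=0$. We put
\[ H(a)=\inf_{t\in\mathbb R}\big(P(t)+ta\big),\qquad d=\inf\{t:P(t)\le0\}. \]
\end{defi}

Both quantities can be read from the costs of words. Let
\[ N_n(a)=\#\{w\in\mathbb N^n:\ell(w)<na\},\qquad Z_n(s)=\sum_{|w|=n}e^{-s\ell(w)},\qquad \amin=\inf_w\frac{\ell(w)}{|w|}. \]
Note that $N_n(a)=0$ for $a\le\amin$.

\begin{teo}\label{count}
Let $T$ be an MR-map. On $[\amin,\infty)$ the function $H$ is finite, non-negative, concave and right continuous. For $a>\amin$,
\begin{equation}\label{rate}
H(a)=\lim_{n\to\infty}\frac1n\log N_n(a)=\sup_n\frac1n\log N_n(a).
\end{equation}
Moreover,
\begin{equation}\label{zero}
d=\sup_{a>\amin}\frac{H(a)}a=\inf\Big\{s>0:\sup_nZ_n(s)<\infty\Big\}.
\end{equation}
\end{teo}

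\section{The Lyapunov spectrum}\label{spectrum}

Our main result holds for all MR-maps.

\begin{teo}\label{main}
Let $T$ be an MR-map. The domain of $L$ is $[\amin,\infty)$, and every $\alpha>0$ in it satisfies
\[ L(\alpha)=\frac1\alpha\inf_{t\in\mathbb R}\big(P(-t\log|T'|)+t\alpha\big). \]
If $\amin=0$ then $L(0)=\dim_H\Lambda$. Finally, $\dim_HJ'=d$.
\end{teo}

The next theorem compares $d$ with the dimension of the repeller.

\begin{teo}\label{bowen}
\leavevmode
\begin{enumerate}
\item[(a)] Let $T$ be an MR-map such that $|T'(p)|>1$, or such that $T'$ has bounded variation near $p$. Then $\dim_HJ'=d=\dim_H\Lambda$.
\item[(b)] There is an MR-map, with branches of class $C^{1+1/2}$, for which $\dim_HJ'=d\le3/4$ and $\dim_H\Lambda=1$.
\end{enumerate}
\end{teo}

Part (a) applies whenever $T'$ is monotone or Lipschitz near $p$, and so to the three examples of Section \ref{systems}. For the R\'enyi map the domain is $[0,\infty)$ and $L(0)=\dim_HJ'=1$.

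\begin{rem}
Urba\'nski \cite{ur} proved Bowen's formula for parabolic Cantor sets under assumptions on the form of the map at the parabolic points. In \cite{jjop,jt} the corresponding equality is a hypothesis. Gelfert and Rams prove only $\dim_H\Lambda\ge d$ in their Theorem 2, but remark that equality holds for $C^{1+\epsilon}$ parabolic systems (Section 2.1 of the arXiv version of \cite{gr}). The first two branches of the map in (b) show that this remark also needs a further assumption.
\end{rem}

The proofs quote three textbook results (see \cite{fa,pu}), besides the value of the entropy of a Bernoulli measure.
\begin{itemize}
\item \emph{Fekete's lemma.} If $s_n\in[-\infty,\infty)$ is superadditive and finite for large $n$, then $s_n/n\to\sup_ks_k/k$.
\item \emph{The Kolmogorov--Sinai theorem.} If a countable partition has finite entropy and its itineraries separate points, then $h(\mu)$ is the limit of $1/n$ times the entropy of its $n$-th refinement.
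\item \emph{The mass distribution principle.} If a probability measure on $K$ gives mass $O(|U|^s)$ to short intervals $U$, then $\dim_HK\ge s$.
\end{itemize}

\section{Proof of Theorem \ref{count}, thermodynamic formalism}\label{proof-thermo}

\subsection{The growth rate}
Let $a>\amin$. By \eqref{cost} and Fekete's lemma, $\frac1n\inf_{|w|=n}\ell(w)\to\amin$. Prefixing the letter $1$ or $2$ to a word of almost minimal cost, we see that $N_n(a)\ge2$ for large $n$. Also $N_n(a)\le e^{na}$, by \eqref{length}. Concatenation of words gives
\[ N_{n+k}\Big(\frac{na+kb}{n+k}\Big)\ge N_n(a)\,N_k(b). \]
Taking $a=b$ and using Fekete's lemma again, we can define
\[ S(a)=\lim_{n\to\infty}\frac1n\log N_n(a)=\sup_n\frac1n\log N_n(a)\in[0,a]. \]
Taking $n=k$ shows that $S$ is midpoint concave on $(\amin,\infty)$. Being non-decreasing, it is concave.

\subsection{The inequality $S\le H$}
For large $n$, concatenate words chosen independently and uniformly among those counted by $N_n(a)$. This defines a non-atomic Bernoulli measure $\nu$ for $T^n$. The $T$-invariant measure $\mu=\frac1n\sum_{j=0}^{n-1}T^j_*\nu$ has $h(\mu)=\frac1n\log N_n(a)$ and $\chi(\mu)\le a$. Hence $S(a)\le P(t)+ta$ for $t>0$. For $t\le0$, the uniform Bernoulli measures on more and more letters give $P(t)=\infty$. So $S(a)\le H(a)$.

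Since only $t>0$ matters, $H$ is an infimum of increasing affine functions. It is therefore concave and right continuous.

\subsection{The inequality $H\le S$}
\begin{lema}\label{line}
Suppose that $t\ge0$ and that $S(b)\le c+tb$ for all $b>\amin$. Then $Z_n(s)=O(e^{nc})$ and $P(s)\le c$ for every $s>t$.
\end{lema}

\begin{proof}
At most $N_n(k/n)\le e^{nc+tk}$ words of length $n$ have cost in $[k-1,k)$. Thus
\[ Z_n(s)\le\sum_{k\ge1}e^{nc+tk-s(k-1)}=O(e^{nc}). \]
Let $\mu$ be invariant with $\chi(\mu)<\infty$, and put $\mu_w=\mu\{x:x|n=w\}$. By Jensen's inequality and \eqref{three},
\[ -\sum_{|w|=n}\mu_w\log\mu_w\le\log Z_n(s)+s\sum_{|w|=n}\mu_w\ell(w)\le nc+sn\chi(\mu)+o(n). \]
These entropies are finite, so the Kolmogorov--Sinai theorem gives $h(\mu)-s\chi(\mu)\le c$.
\end{proof}

Apply the lemma to a supporting line of $S$ at $a$. Its slope $t$ is non-negative and $c=S(a)-ta$. We get $H(a)\le P(s)+sa\le S(a)+(s-t)a$ for all $s>t$. This proves \eqref{rate}.

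Now apply it with $c=0$ and $t=\sup_aS(a)/a\le1$. For $s>t$ we find that $P(s)\le0$ and that $Z_n(s)$ is bounded. Conversely, either of these two properties implies $S(a)\le sa$ for all $a>\amin$, because $S(a)\le P(s)+sa$ and $N_n(a)\le e^{sna}Z_n(s)$ for $s>0$. This proves \eqref{zero}. \qed

\section{Proof of Theorem \ref{main}, multifractal spectrum}\label{proof-main}

\subsection{The lower bound}
All the lower bounds come from one construction.

\begin{lema}\label{cantor}
Let $(a_n)$ be a bounded sequence such that $na_n\to\infty$ and $N_n(a_n)\ge1$ for large $n$. Put $B_n=a_1+2a_2+\dots+na_n$. There is a non-empty set $K\subset\Lambda$ with
\[ \dim_HK\ge\liminf_{n\to\infty}\frac{\log N_n(a_n)}{na_n} \]
such that, for every $x\in K$, the sequences $\frac1n\log|(T^n)'(x)|$ and $2B_n/n^2$ have the same lower limit and the same upper limit.
\end{lema}

\begin{proof}
After increasing finitely many $a_n$, we may assume that $N_n(a_n)\ge1$ for all $n$. For each word $w$ counted by $N_n(a_n)$, let
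\[ y=e^{(na_n-\ell(w))/\gamma}\ge1, \]
and form the two words $iw$ with $i=\lceil y\rceil$ and $i=\lceil y\rceil+1$. This gives a set $V_n$ of $2N_n(a_n)$ words of length $n+1$. Since $y\le i\le3y$, \eqref{cost} yields
\begin{equation}\label{corrected}
|\ell(v)-na_n|\le C_1:=\log C+\gamma\log3\qquad\text{for all }v\in V_n.
\end{equation}
Let $K$ be the set of points coded by the sequences $v_1v_2v_3\dots$ with $v_n\in V_n$, endpoints of cylinders excluded. Choosing the $v_n$ independently and uniformly defines a probability measure $\mu$. It has no atoms because $\#V_n\ge2$, so $\mu(K)=1$.

Let $x\in K$ and let $\tau_n=|v_1\dots v_n|\sim n^2/2$. By the chain rule, \eqref{three} and \eqref{corrected},
\[ \log|(T^{\tau_n})'(x)|=\sum_{k\le n}\big(ka_k+o(k)\big)=B_n+o(n^2). \]
This is the assertion on limits along the times $\tau_n$. It extends to all times by \eqref{three}, since $-\log|I_{x|j}|$ is non-decreasing in $j$ and $\tau_{n+1}/\tau_n\to1$.

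The cylinders $I_{v_1\dots v_n}$ have disjoint interiors. By \eqref{cost}, \eqref{length} and \eqref{corrected}, each has length at least $r_n=e^{-B_n-C_1n}$. An interval $U$ with $r_{n+1}\le|U|<r_n$ meets at most two of them. Let $s>0$ be smaller than the lower limit in the statement. Since $B_n/n\to\infty$ and $(a_n)$ is bounded, we have $-\log r_{n+1}\sim B_n$. So, for large $n$,
\[ \mu(U)\le2\prod_{k\le n}N_k(a_k)^{-1}\le2r_{n+1}^s\le2|U|^s. \]
The mass distribution principle gives $\dim_HK\ge s$.
\end{proof}

Let $\alpha\ge\amin$ and put $b_j=\alpha+1/j$. By \eqref{rate} there are $n_1<n_2<\cdots$, with $n_j\ge j^2$, such that
\[ \frac{\log N_n(b_j)}{nb_j}\ge\frac{H(b_j)}{b_j}-\frac1j\qquad\text{for all }n\ge n_j. \]
Apply Lemma \ref{cantor} with $a_n=b_j$ for $n_j\le n<n_{j+1}$. As $a_n\to\alpha$, the set $K$ lies in $J(\alpha)$. Hence $J(\alpha)\ne\emptyset$ and
\[ L(\alpha)\ge\lim_{b\downarrow\alpha}\frac{H(b)}b. \]
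If $\alpha>0$ the limit is $H(\alpha)/\alpha$. If $\alpha=0$ it is $d$, by \eqref{zero}: in that case $H$ is concave and non-negative on $[0,\infty)$, so $H(b)/b$ is non-increasing.

\subsection{The upper bound}
Let $x\in J(\alpha)$ and $a<\alpha<b$. By \eqref{three}, for all large $n$,
\[ \ell(x|n)<nb\qquad\text{and}\qquad|I_{x|n}|\le e^{-na}. \]
The first inequality forces $b>\amin$. So $\alpha\ge\amin$, and the domain of $L$ is $[\amin,\infty)$.

Suppose that $a>0$. By \eqref{rate}, at most $e^{nH(b)}$ words of length $n$ satisfy both inequalities. For any $n_0$, their cylinders with $n\ge n_0$ cover $J(\alpha)$. The series $\sum_ne^{nH(b)-sna}$ converges for $s>H(b)/a$, so $L(\alpha)\le H(b)/a$. Letting $a\uparrow\alpha$ and $b\downarrow\alpha$ completes the proof of \eqref{formula}.

\subsection{The irregular set and the exponent zero}
Let $\amin<a<b$. Let $a_n$ take the values $a$ and $b$ alternately, on stretches so long that $2B_n/n^2$ does not converge. Lemma \ref{cantor} gives $\dim_HJ'\ge H(a)/b$. Letting $b\downarrow a$ and using \eqref{zero}, we obtain $\dim_HJ'\ge d$.

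For the opposite inequality we adapt Karush's proof of the Kraft--McMillan inequality \cite{ka}.

\begin{lema}\label{kraft}
The set $\Lambda^*=\{x\in\Lambda:\liminf_n\Delta(x|n)/\ell(x|n)=0\}$ has Hausdorff dimension at most $d$.
\end{lema}

\begin{proof}
Fix $s>d$. Let $V$ be a finite set of words of length at most $M$, none of which is a prefix of another. The concatenations of $k$ words of $V$ are all distinct. So \eqref{cost} and \eqref{zero} give
\[ \Big(\sum_{v\in V}e^{-s\ell(v)}\Big)^k\le\sum_{n\le kM}Z_n(s)=O(k). \]
Thus $\sum_{v\in V}e^{-s\ell(v)}\le1$, and this bound passes to infinite prefix-free sets.

Given $\eta,\delta\in(0,1)$, call $w$ good if $|I_w|<\delta$ and $\Delta(w)\le\eta\ell(w)$. Let $V$ be the set of good words with no good proper prefix. Their cylinders cover $\Lambda^*$, and $\sum_{v\in V}|I_v|^{s/(1-\eta)}\le1$ by \eqref{length}. As $\delta$ is arbitrary, $\dim_H\Lambda^*\le s/(1-\eta)$. Let $\eta\to0$ and $s\downarrow d$.
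\end{proof}

If $x\in\Lambda\setminus J(0)$ then $\limsup_n\ell(x|n)/n>0$. Since $\Delta(x|n)=o(n)$, the point $x$ lies in $\Lambda^*$. Therefore
\begin{equation}\label{positive}
\dim_HJ'=\dim_H\big(\Lambda\setminus J(0)\big)=d.
\end{equation}
If $\amin=0$ we have seen that $L(0)\ge d$, and then \eqref{positive} gives $L(0)=\dim_H\Lambda$. \qed

\section{Proof of Theorem \ref{bowen}, dimension of the repeller}\label{proof-bowen}

\subsection{Bowen's formula}
A common endpoint of two intervals $I_i$ lies in $(0,1)$ and is mapped to $0$ or $1$. So the fixed point $p$ belongs to only one of them, say $I_q$. Put $\|w\|=\sum_{j:\,w_j\ne q}\log(1+w_j)$. There are $\kappa\in(0,1/2]$ and $C_2$ such that
\begin{equation}\label{expansion}
\log|(T^{|w|})'|\ge\kappa\|w\|-C_2\quad\text{on }I_w,\text{ for every word }w.
\end{equation}
Indeed, if $|w|\le m$ then (5) bounds the left side below by $\|w\|-m\log(2C)$. For $|w|=m$ this gives \eqref{expansion} with $C_2=0$, except for finitely many words. After decreasing $\kappa$ these are covered too, by (2) and compactness, since either $p\notin I_w$ or $\|w\|=0$. A general word is cut into pieces of length $m$ and a shorter remainder.

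If $|T'(p)|>1$, the same argument works with the letter $q$ also counted in $\|w\|$. Then $J(0)=\emptyset$ and \eqref{positive} gives the result.

Assume now that $T'$ has bounded variation near $p$. Let $Y$ be the closure of a component of $[0,1]\setminus I_q$. The intervals $g_q^j(Y)$ have disjoint interiors and converge to $p$, so the oscillations of $\log|g_q'|$ on them are summable. Hence the functions
\[ \psi_k=\log|(g_q^k)'|=\sum_{0\le j<k}\log|g_q'|\circ g_q^j \]
are equicontinuous on $Y$, with uniformly bounded oscillation.

Call \emph{block} a word $u=q^ki$ with $k\ge0$ and $i\ne q$. By the above and (5), the oscillation of $\log|g_u'|=\psi_k\circ g_i+\log|g_i'|$ on $[0,1]$ is at most a constant $C_3$. Given $\eta>0$, there is $\delta>0$ such that, for every block $u$, its oscillation on intervals shorter than $\delta$ is at most $\eta\|u\|$. This is automatic when $\eta\log(1+i)\ge C_3$, and follows from equicontinuity for the finitely many other $i$.

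Let $w=u_1\dots u_r$ be a concatenation of blocks. Then $\Delta(w)$ is at most the sum over $j$ of the oscillation of $\log|g_{u_j}'|$ on $I_{u_{j+1}\dots u_r}$ (on $[0,1]$ if $j=r$). By \eqref{expansion} this interval has length at most $e^{C_2}2^{-\kappa(r-j)}$, which is less than $\delta$ for all but a bounded number of $j$. Thus
\[ \Delta(w)\le\eta\|w\|+O_\eta(1),\qquad\text{while}\qquad\ell(w)\ge\kappa\|w\|-C_2. \]
So $\Lambda^*$ contains every point whose itinerary has infinitely many letters other than $q$. The remaining points form a countable set. Lemma \ref{kraft} and \eqref{positive} now give (a). \qed

\subsection{A counterexample}
The idea is to have one orbit that is drawn to the parabolic point by the inverse branch with almost no contraction. The derivative is prescribed on a sequence of intervals and interpolated on the gaps, as in Bowen's horseshoe \cite{bo}.

\smallskip
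\emph{The parabolic branch.} Fix a small $c\in(0,1/100]$. For $k\ge2$ and $y\in[0,2]$ let
\[ f_k(y)=\frac1k+\frac{c_ky}{1+k^2y},\qquad c_k=c\Big(1+\frac1k\Big),\qquad A_k=f_k([0,2]). \]
Then $f_k'(y)=c_k(1+k^2y)^{-2}$, $|A_k|=O(ck^{-2})$ and $|A_k|-|A_{k+1}|=O(ck^{-3})$. So, for small $c$, the $A_k$ are disjoint, and the gaps $G_k=[f_{k+1}(2),1/k]$ between them satisfy
\[ |G_k|\asymp k^{-2},\qquad e_k:=1-|G_{k+1}|/|G_k|\asymp k^{-1}. \]
From now on constants may depend on $c$. Define $g=f_{k+1}\circ f_k^{-1}$ on $A_k$. For $0\le z\le|A_k|<c_k/k^2$,
\[ g'\Big(\frac1k+z\Big)=\Big(1-\frac1{(k+1)^2}\Big)\Big(1+\frac{(2k+1)z}{c_k}\Big)^{-2}. \]
Thus the function $\xi=1-g'$ satisfies, on $A_k$,
\begin{equation}\label{xi}
0<\xi<1,\qquad\xi=O(1/k),\qquad|\xi'|=O(k).
\end{equation}
Extend $\xi$ continuously to $G_k$, making it affine on two end pieces of length $\theta|G_k|$ and constant in between. For $g$ to map $G_k$ onto $G_{k+1}$, the mean of $\xi$ must be $e_k$. The constant is therefore $(e_k-\theta\bar\xi_k)/(1-\theta)$, where $\bar\xi_k=O(1/k)$ is the average of the two boundary values. For a small $\theta$ independent of $k$, \eqref{xi} holds on $G_k$ too. On $[f_2(2),1]$ take a Lipschitz extension of $\xi$, with values in $(0,1)$, for which $g(1)=2/5$. Finally, set $g(0)=\xi(0)=0$.

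By \eqref{xi}, $\xi(x)=O(x)$ and $|\xi'(x)|=O(1/x)$. The first bound for $x\le\sqrt\delta$, and the second for $x>\sqrt\delta$, give $|\xi(x+\delta)-\xi(x)|=O(\sqrt\delta)$. So $g:[0,1]\to[0,2/5]$ is a $C^{1+1/2}$ diffeomorphism, with $g'(0)=1$ and $g'<1$ elsewhere.

\smallskip
\emph{The map.} Let $T$ have inverse branches $g_1=g$ and $g_i=f_2\circ\phi_i$ for $i\ge2$, where
\[ \phi_2(x)=x,\qquad\phi_i(x)=1+\frac1i+\frac x{i^2}\quad(i\ge3). \]
The intervals $I_i$ are pairwise disjoint, and (1)--(5) hold with $p=0$, $m=1$ and $\gamma=2$. A word of length at least $j^2$ contains $j$ letters other than $1$, or $j$ consecutive letters $1$. Its cylinder thus has length at most $\max\{2^{-j},g^j(1)\}$, and so $D_n:=\sup_{|w|=n}|I_w|\to0$. The functions $\log g_i'$ are uniformly $\frac12$-H\"older. Hence $\Delta(w)=O(1+\sum_{n<|w|}D_n^{1/2})=o(|w|)$, which gives (6).

\smallskip
\emph{The bound $d\le3/4$.} The block $u=1^{k-2}i$, with $k,i\ge2$, has $g_u=f_k\circ\phi_i$. We have $f_k\ge1/k$, $\phi_i(x)\ge x$ and $\sum_i(\phi_i')^{3/4}<3$. Summing over all blocks, for $x\in(0,1]$,
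\begin{align*}
\sum_u\frac{g_u'(x)^{3/4}}{g_u(x)}&\le3(2c)^{3/4}\sum_{k\ge2}\frac k{(1+k^2x)^{3/2}}\\
&\le3(2c)^{3/4}\int_0^\infty\frac{2y\,dy}{(1+y^2x)^{3/2}}=\frac{6(2c)^{3/4}}x\le\frac1{2x}.
\end{align*}
Iterating this inequality and using $g_w(1)\le1$, we find that the sum of $g_w'(1)^{3/4}$ over the concatenations $w$ of $r$ blocks is at most $2^{-r}$. For any word $w$, the word $w2$ is a concatenation of blocks, and $e^{-\ell(w)-\ell(2)}\le g_{w2}'(1)$. So $Z_n(3/4)\le e^{3\ell(2)/4}$ for all $n$, and $d\le3/4$ by \eqref{zero}.

\smallskip
\emph{The repeller has dimension one.} Let $M_j=2^{2^j}$ and $X_j=[0,2/M_j]$ for $j\ge1$. If $M_j\le k<2M_j$, then $A_k\subset X_j$, and $c/81\le f_k'\le1$ on $X_{j+1}$. Consider the intervals of level $j$,
\[ Q=f_{k_1}\circ\dots\circ f_{k_j}(X_{j+1}),\qquad M_l\le k_l<2M_l. \]
They are disjoint, each lies in one of the previous level, and
\[ (c/81)^j|X_{j+1}|\le|Q|\le|X_{j+1}|. \]
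They define a Cantor set, which lies in $\Lambda$ because $f_k=g_1^{k-2}\circ g_2$ on $[0,1]$. There are $M_1\cdots M_j=M_{j+1}/4$ intervals of level $j$. The measure $\mu$ that gives them equal masses satisfies
\[ \mu(Q)=2|X_{j+1}|\le2(81/c)^j|Q|. \]
If $U$ is an interval with $|X_{j+1}|\le|U|<|X_j|$, the intervals of level $j$ that meet $U$ have total length at most $3|U|$. So $\mu(U)\le6(81/c)^j|U|$. Since $|U|<2^{1-2^j}$, this is $O(|U|^s)$ for every $s<1$. Hence $\dim_H\Lambda=1$, whereas $\dim_HJ'=d\le3/4$ by Theorem \ref{main}. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem{ar} N. Ar\'evalo H., \emph{The Lyapunov spectrum as the Newton--Raphson method for countable Markov interval maps}, arXiv:2401.01499.

\bibitem{ari} Y. Arima, \emph{Thermodynamic formalism and multifractal analysis of Birkhoff averages for non-uniformly expanding R\'enyi interval maps with countably many branches}, arXiv:2511.02266.

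\bibitem{bs} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. 116 (2000), 29--70.

\bibitem{bo} R. Bowen, \emph{A horseshoe with positive measure}, Invent. Math. 29 (1975), 203--204.

\bibitem{cp} R. Cerf and P. Petit, \emph{A short proof of Cram\'er's theorem in $\mathbb R$}, Amer. Math. Monthly 118 (2011), 925--931.

\bibitem{fa} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{ffw} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. 64 (2001), 229--244.

\bibitem{flww} A.-H. Fan, L.-M. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems 29 (2009), 73--109.

\bibitem{flw} D.-J. Feng, K.-S. Lau and J. Wu, \emph{Ergodic limits on the conformal repellers}, Adv. Math. 169 (2002), 58--91.

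\bibitem{gr} K. Gelfert and M. Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems 29 (2009), 919--940; arXiv:0709.2832.

\bibitem{io} G. Iommi, \emph{Multifractal analysis of the Lyapunov exponent for the backward continued fraction map}, Ergodic Theory Dynam. Systems 30 (2010), 211--232. Definitions and statements are quoted from arXiv:0812.1745.

\bibitem{jt} J. Jaerisch and H. Takahasi, \emph{Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches}, Adv. Math. 385 (2021), 107778; arXiv:2004.04347.

\bibitem{jjop} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, \emph{Multifractal analysis of non-uniformly hyperbolic systems}, Israel J. Math. 177 (2010), 125--144.

\bibitem{ka} J. Karush, \emph{A simple proof of an inequality of McMillan}, IRE Trans. Inform. Theory 7 (1961), 118.

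\bibitem{ks} M. Kesseb\"ohmer and B. Stratmann, \emph{A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates}, J. Reine Angew. Math. 605 (2007), 133--163.

\bibitem{la} O. E. Lanford, \emph{Entropy and equilibrium states in classical statistical mechanics}, Lecture Notes in Physics 20, Springer, 1973, 1--113.

\bibitem{na} K. Nakaishi, \emph{Multifractal formalism for some parabolic maps}, Ergodic Theory Dynam. Systems 20 (2000), 843--857.

\bibitem{pw} M. Pollicott and H. Weiss, \emph{Multifractal analysis of Lyapunov exponent for continued fraction and Manneville--Pomeau transformations and applications to Diophantine approximation}, Comm. Math. Phys. 207 (1999), 145--171.

\bibitem{pu} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge University Press, 2010.

\bibitem{ur} M. Urba\'nski, \emph{Parabolic Cantor sets}, Fund. Math. 151 (1996), 241--277.

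\bibitem{ww} B.-W. Wang and J. Wu, \emph{Hausdorff dimension of certain sets arising in continued fraction expansions}, Adv. Math. 218 (2008), 1319--1339.

\bibitem{we} H. Weiss, \emph{The Lyapunov spectrum for conformal expanding maps and Axiom-A surface diffeomorphisms}, J. Statist. Phys. 95 (1999), 615--632.

\end{thebibliography}

\end{document}
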